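\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assume}[theorem]{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GW}{\mathbb{GW}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{^{(N)}}
\newcommand{\Tgel}{T_{\mathrm{gel}}}
\newcommand{\oP}{o_{\P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Self-organized criticality in coagulation with limited aggregations:\\ all thresholds, all degrees, all freezing rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
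Consider $N$ particles carrying arms, which are bound in pairs at random, and let a cluster fall into an inert gel when its size reaches $\alpha(N)$. Merle and Normand showed that after gelation a typical cluster in solution is a critical Galton--Watson tree, provided that $N^{4/5}\ll\alpha(N)\ll N$ and that the degrees have a bounded moment of order $5+\eta$.

We prove this in the optimal range $1\ll\alpha(N)\ll N$ and with no moment assumption. The convergence is uniform in time and, except in one degenerate case, includes the final state. More generally, we show that an arbitrary freezing rule leads to this limit if and only if it spares small clusters and tolerates no giant one.

We also describe the gel: a cluster that falls at time $t$ is locally the critical tree of that time conditioned to be infinite. As an application, we construct frozen percolation on the Poisson weighted infinite tree and obtain it as the local limit of the two standard mean-field models, which answers a question of R\'ath, Swart and Terpai.
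\end{abstract}

\noindent\textbf{MSC.} Primary: 60K35; Secondary: 05C80.

\section{Introduction}

\subsection{Smoluchowski's equation with limited aggregations}

Coagulation equations describe large populations of clusters that merge two at a time. In the version introduced by Bertoin \cite{Ber}, every particle has finitely many arms, and a merger consumes one arm of each cluster. The concentration $c_t(a,m)$ of clusters with $a$ free arms and $m$ particles obeys
\begin{equation}\label{eq:smolu}
\frac{\mathrm d}{\mathrm dt}c_t(a,m)=\frac12\sum_{a',m'}a'(a+2-a')\,c_t(a',m')\,c_t(a+2-a',m-m')-a\,c_t(a,m)\sum_{a',m'}a'c_t(a',m').
\end{equation}
When arms are plentiful, the total mass starts to decrease at a finite time. This is \emph{gelation}, and the missing mass is thought of as an inert \emph{gel} of infinite clusters. Normand and Zambotti \cite{NZ} proved that \eqref{eq:smolu} is well posed for all times, and computed the limiting concentrations as $t\to\infty$.

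Merle and Normand \cite{MN15} introduced a particle system for \eqref{eq:smolu}. They discovered that it exhibits \emph{self-organized criticality} (SOC): although no parameter is tuned, the clusters outside the gel become critical at the gelation time and then stay critical. Our purpose is to find the exact conditions under which this happens.

\subsection{Model}

There are $N$ particles. Particle $i$ has $d_i\ge0$ arms, numbered $1,\dots,d_i$. We call $d_i$ its \textbf{degree}, and write $\mu\N$ for the empirical distribution of the degrees. Initially all particles are \textbf{in solution}. The arms carry independent exponential clocks of parameter one. Those that ring while in solution are bound two by two, in the order in which they ring; loops and multiple bonds are allowed. An arm is \textbf{free} as long as it is not bound, and the connected components are called \textbf{clusters}. A cluster may \textbf{fall into the gel}, after which it never receives another bond.

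In \cite{MN15} a cluster falls as soon as it has at least $\alpha(N)$ particles, where $\alpha(N)\ge2$ is an integer. We call this the \textbf{threshold rule}. By a general \textbf{freezing rule} we mean any procedure which, at time $0$ and right after each new bond, chooses clusters in solution and makes them fall. It may use the past of the process and independent extra randomness.

The main theorems of \cite{MN15} give the limiting mass, degrees and typical cluster in solution, on bounded time intervals. They assume that the limiting degree distribution charges some $r\ge3$, and that for some $\eta>0$
\begin{equation}\label{eq:MN}
N^{4/5}\ll\alpha(N)\ll N,\qquad \sup_N\sum_r r^{5+\eta}\mu\N(r)<\infty .
\end{equation}
The proof follows the gelation events one at a time, comparing the solution with a slightly supercritical configuration model. This is why the threshold has to exceed the size $N^{2/3}$ of critical components by a margin. For all $1\ll\alpha(N)\ll N$, and when the mean degree converges, \cite{MN15} also shows that the concentrations converge to a time change of \eqref{eq:smolu}. That statement gives neither the mass in solution nor the shape of the clusters.

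We remove \eqref{eq:MN} altogether, by an argument that never looks at an individual gelation event and uses no result on the configuration model.

\subsection{Related works}

\subsubsection{Frozen percolation on trees}

Aldous \cite{Ald00} constructed percolation on the binary tree in which infinite clusters stop growing. After the critical time, finite clusters are critical and frozen ones are incipient infinite clusters. Theorem \ref{th:gel} shows that the same picture holds in our model.

\subsubsection{The complete graph}

The threshold rule on the complete graph was proposed by Aldous \cite{Ald98,Ald00}, who conjectured the local limit of the cluster of a tagged vertex for $1\ll\alpha(N)\ll N$. In that whole range the concentrations converge, by Fournier and Lauren\c{c}ot \cite{FL} and the uniqueness results of \cite{NZ,Rath}. Merle and Normand \cite{MN14} obtained the typical cluster and Aldous' conjecture when $N^{2/3}\log^{\gamma}N\ll\alpha(N)\ll N$ for some $\gamma>1/3$.

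In R\'ath's model \cite{Rath}, a cluster falls when one of its vertices is struck by lightning. It also exhibits SOC; see \cite{Yeo} for inhomogeneous initial graphs and \cite{RSY} for fluctuations. Local limits for the related forest-fire model are found in \cite{CFT,CRY}. R\'ath, Swart and Terpai \cite[Problem 1]{RST} ask for a construction of frozen percolation on the Poisson weighted infinite tree (PWIT), and for a proof that it is the local limit of the models of \cite{Rath} and \cite{MN14}. This is Theorem \ref{th:pwit}.

\subsubsection{Borrowed ideas}

Bounding the weight of large clusters by counting how often they can merge is the idea of Fournier and Lauren\c{c}ot \cite{FL}. It is also used in \cite{MN14,MN15}, and we take the semi-Markov martingales from \cite{MN15}. The function $Q$ below is that of \cite{MN15}. Its description as a maximizer is close to the analysis of characteristics in \cite{NZ}, where the deterministic equation is also solved from an infinite number of arms.

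\subsection{Organization of the paper}

Section \ref{sec:outline} states the results and explains the method, and Section \ref{sec:prelim} gathers preliminary facts. In Section \ref{sec:patterns} we express the number of small trees in terms of one unknown function. Section \ref{sec:large} shows that large clusters carry few free arms. The unknown function is identified in Section \ref{sec:limit}, where the results on the solution are proved. Sections \ref{sec:gel} and \ref{sec:complete} treat the gel and the complete graph. We end with the limiting concentrations, an example and an open problem.

\section{Outline and main results}\label{sec:outline}

\subsection{Notation and assumption}

We write $\oP(1)$ for a quantity tending to $0$ in probability as $N\to\infty$, and w.h.p.\ for ``with probability tending to $1$''. Our only hypothesis on the degrees, in force throughout, is the following.

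\begin{assume}\label{as}
The sequence $\mu\N$ converges weakly to a probability $\mu\ne\delta_0$ on $\{0,1,2,\dots\}$.
\end{assume}

Let $G$ be the generating function of $\mu$. Put $m_1=G'(1)$ and $m_2=G''(1)$, both of which may be infinite. The gelation time is
\[
\Tgel=\begin{cases}0&\text{if }m_2=\infty,\\ -\log(1-m_1/m_2)&\text{if }m_1<m_2<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
A cluster $C$ has size $|C|$ and $a(C)$ free arms. Rooted clusters are considered up to bijections that preserve the root, the degrees, the bonds and the numbering of the arms. For $t\in[0,\infty]$, define
\begin{itemize}
\item $X_t(C)$, the fraction of the $N$ particles that are in solution and whose cluster, rooted at that particle, is $C$;
\item $n\N_t=\sum_CX_t(C)$, the mass in solution;
\item $A_t$, the number of free arms in solution;
\item $\Lambda_t$, the size of the largest cluster in solution.
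\end{itemize}
All these processes are right-continuous. The $\ell^1$ norm is denoted by $\|\cdot\|$.

\subsection{Limiting trees}

For $t>0$ let
\begin{equation}\label{eq:beta}
\beta(t)=\max_{0<q\le1}\frac{q-e^{-t}}{G'(q)},
\end{equation}
and let $Q(t)$ be the maximizer. Set $\beta(0)=0$ and $Q(0)=1$. By Lemma \ref{lem:Q}, $Q(t)=1$ up to time $\Tgel$, and afterwards $Q(t)$ is the root of
\begin{equation}\label{eq:Q}
(Q-e^{-t})\,G''(Q)=G'(Q).
\end{equation}
Let $\cT$ be the set of finite rooted clusters that are trees. For $\tau\in\cT$, let $w(\tau)$ be the product of $\mu(d_v)$ over its vertices $v$. We put
\begin{equation}\label{eq:x}
x_t(\tau)=w(\tau)\,\beta(t)^{|\tau|-1}e^{-ta(\tau)},\qquad n_t=G(Q(t)),
\end{equation}
and $x_t=0$ outside $\cT$.

We shall see that $x_t/n_t$ is the law of the following Galton--Watson tree $\GW_t$, where $Q=Q(t)$. The root has degree $r$ with probability $\mu(r)Q^r/G(Q)$. Then each arm that is not yet used independently follows the \textbf{branching mechanism}:
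\begin{itemize}
\item it is free with probability $e^{-t}/Q$;
\item it is bound to arm number $k$ of a new vertex of degree $r$ with probability $\beta(t)\mu(r)Q^{r-2}$, for $1\le k\le r$.
\end{itemize}
A vertex other than the root has on average $\beta(t)G''(Q)$ children. For $t>0$, this is less than $1$ before $\Tgel$ and equal to $1$ from $\Tgel$ on.

For $t>\Tgel$ we also need Kesten's tree $\K_t$ \cite{Kes}, that is, $\GW_t$ conditioned to be infinite. It has a one-sided infinite spine starting at the root, whose vertices are independent. The root has degree $r$, and the spine leaves it through a given arm, with probability $\mu(r)Q^{r-1}/G'(Q)$. Any later spine vertex has degree $r$, and is entered and left through two given distinct arms, with probability $\mu(r)Q^{r-2}/G''(Q)$. All other arms follow the branching mechanism.

When $\mu(0)+\mu(2)<1$, the measure $x_t$ has a limit $x_\infty$ in $\ell^1$, of mass $n_\infty=\lim n_t$.

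\subsection{Results}

\subsubsection{Self-organized criticality for every threshold}

\begin{theorem}\label{th:main}
Consider the threshold rule. If $1\ll\alpha(N)\ll N$, then for every $T<\infty$,
\begin{equation}\label{eq:conv}
\sup_{0\le t\le T}\|X_t-x_t\|\to0\quad\text{in probability.}
\end{equation}
If moreover $\mu(0)+\mu(2)<1$, then \eqref{eq:conv} also holds for $T=\infty$, the final state included.

Conversely, if $\Tgel<\infty$ and \eqref{eq:conv} holds for every $T<\infty$, then $1\ll\alpha(N)\ll N$.
\end{theorem}

In particular $n_t\N\to G(Q(t))$, and the cluster of a uniform particle in solution converges in total variation to $\GW_t$. Looking only at the root, the fraction $p_t\N(k,r)$ of particles in solution with degree $r$ and $k$ bound arms converges to the coefficient of $x^ky^r$ in
\[
G\big(((Q(t)-e^{-t})x+e^{-t})\,y\big).
\]
Since $\sum_kp_t\N(k,r)\le\mu\N(r)$, this holds in every weighted $\ell^1$ norm for which $(\mu\N)$ is uniformly integrable. We thus recover the main theorems of \cite{MN15}.

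The exception at $T=\infty$ cannot be avoided. If $\mu(0)+\mu(2)=1$, a mass $\mu(2)$ of $x_t$ escapes to longer and longer paths, while $X_t$ is eventually constant.

\subsubsection{Arbitrary freezing rules}

Consider the following two conditions on a sequence of freezing rules.
\begin{itemize}
\item[(F1)] For all $m\geq1$ and $T<\infty$, the number of clusters of size $m$ that fall by time $T$ is $\oP(N)$.
\item[(F2)] For all $T<\infty$, $\int_0^T\Lambda_t\dd t=\oP(N)$.
\end{itemize}
We write (F1$_\infty$) when (F1) also holds for $T=\infty$.

\begin{theorem}\label{th:rule}
The convergence \eqref{eq:conv} holds for every $T<\infty$ if and only if \textup{(F1)} and \textup{(F2)} hold. Under \textup{(F1$_\infty$)} and \textup{(F2)}, it holds for $T=\infty$ as soon as $\mu(0)+\mu(2)<1$.
\end{theorem}

For instance, suppose that clusters smaller than $\alpha^-(N)\to\infty$ never fall, and that those larger than $\alpha^+(N)=o(N)$ fall at once. Then an adversary who decides the fate of all other clusters has no influence on the limit.

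\subsubsection{The gel}

Let $\zeta_i\in[0,\infty]$ be the time at which particle $i$ falls. Let $\cC_i$ be its final cluster, rooted at $i$, with each bond marked by its creation time. The \textbf{$R$-ball} of a rooted cluster consists of the bonds having an endpoint at distance less than $R$ from the root, together with their endpoints. Marked clusters converge \textbf{locally} if, for each $R$, their $R$-balls are eventually the same and the marks converge.

Define a random pair $(\zeta,\cC)$ by $\P(\zeta>t)=n_t$ and the following conditional laws. Given $\zeta=t<\infty$, the tree $\cC$ is $\K_t$. Given $\zeta=\infty$ (when $\mu(0)+\mu(2)<1$), it has law $x_\infty/n_\infty$. Given $\zeta$ and the tree, the marks are i.i.d.\ with distribution function $\beta(\cdot\wedge\zeta)/\beta(\zeta)$.

\begin{theorem}\label{th:gel}
Assume \textup{(F1)} and \textup{(F2)}. For every $T<\infty$,
\[
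\frac1N\sum_{i=1}^N\un_{\{\zeta_i\le T\}}\,\delta_{(\zeta_i,\cC_i)}\longrightarrow\P\big((\zeta,\cC)\in\cdot\,,\ \zeta\le T\big)
\]
in probability, weakly for the local topology. If \textup{(F1$_\infty$)} holds and $\mu(0)+\mu(2)<1$, this is also true for $T=\infty$.
\end{theorem}

\subsubsection{Frozen percolation on the PWIT}

Give the edges $e$ of the complete graph on $N$ vertices independent exponential times $W_e$ of mean $N$. At time $W_e$ the edge becomes \textbf{open} if both its endpoints are in solution, and \textbf{blocked} otherwise. Open clusters fall according to one of two mechanisms:
\begin{itemize}
\item[(a)] when their size reaches $\alpha(N)$, where $1\ll\alpha(N)\ll N$ \cite{Ald98,MN14};
\item[(b)] when struck by lightning, which hits each vertex at rate $\lambda(N)$, where $N^{-1}\ll\lambda(N)\ll1$ \cite{Rath}.
\end{itemize}
Local convergence here means convergence in distribution, for all $R$ and $s$, of the marked ball of radius $R$ around a given vertex in the graph $\{e:W_e\le s\}$. With the marks $W_e$ alone, the limit is the PWIT \cite{AS}: the tree in which the marks of the edges from each vertex to its children form independent Poisson processes of rate one.

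Write $\mathrm{PGW}(s)$ for the Galton--Watson tree with Poisson$(s)$ offspring. Let $\P(\zeta^*>s)=1\wedge s^{-1}$. Let $\cC^*$ be a ray with an independent $\mathrm{PGW}(1)$ tree rooted at each of its vertices, and with i.i.d.\ marks uniform on $[0,\zeta^*]$ on its edges. We build a tree $\cP$ from copies of $(\zeta^*,\cC^*)$. In each copy the edges are open and the vertices are labelled by $\zeta^*$. Start from one copy. For each vertex $v$, with label $z$, take a Poisson process of points $(s,z',C')$ with intensity
\begin{equation}\label{eq:blocked}
\un_{\{s>z\wedge z'\}}\dd s\;\P(\zeta^*\in\mathrm dz',\,\cC^*\in\mathrm dC').
\end{equation}
For each point, join $v$ to the root of the copy $(z',C')$ by a blocked edge with mark $s$. Repeat independently at all new vertices.

\begin{theorem}\label{th:pwit}
In both cases \textup{(a)} and \textup{(b)}, the complete graph, marked with the times $W_e$, the states of the edges and the falling times of the vertices, converges locally to $\cP$. With its edge marks alone, $\cP$ is the PWIT. Almost surely, an edge of $\cP$ with mark $s$ is open if and only if neither endpoint belongs to an infinite cluster of open edges with marks less than $s$.
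\end{theorem}

The proof also shows that the mass in solution at time $s$ tends to $1\wedge s^{-1}$, and that a typical cluster in solution tends to $\mathrm{PGW}(s\wedge1)$. These are the two facts from which Aldous' conjecture is deduced in \cite[Section 1.5.3]{MN14}, now for every threshold.

\subsection{Idea of the proof}

Small trees feel the rest of the system only through the random function
\begin{equation}\label{eq:b}
b_t=\int_0^te^{-2s}\frac N{A_s}\dd s .
\end{equation}
Their densities are given by \eqref{eq:x} with $b_t$ in place of $\beta(t)$. If $b_t$ exceeded $\beta(t)$, these densities would add up to more than $1$. So $b\le\beta$ in the limit, which bounds the number of free arms in small trees. Large clusters carry few free arms, so we get an upper bound on $A_s$. Inserted in \eqref{eq:b}, this bound gives exactly $b\ge\beta$. The system is thus pinned at the largest value of $b_t$ that is compatible with its mass, and after gelation this value is the critical one.

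Two further arguments are needed. Without moments, $A_0/N$ may be arbitrarily large, and we must show that it comes down instantly. We must also rule out a positive mass of large clusters with few free arms.

\section{Preliminary results}\label{sec:prelim}

\subsection{The limiting quantities}

Let $a_o(\tau)$ be the number of free arms of the root of $\tau$. For $t>0$ let $\bar A(t)=e^{-t}G'(Q(t))$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item The maximizer in \eqref{eq:beta} is unique. It is $1$ for $t\le\Tgel$, and the unique root of \eqref{eq:Q} in $(0,1)$ for $t>\Tgel$. The function $Q$ is continuous, strictly decreasing after $\Tgel$, and $Q(t)\ge e^{-t}$. Moreover
\begin{equation}\label{eq:betaint}
\beta(t)=\int_0^t\frac{e^{-2s}}{\bar A(s)}\dd s.
\end{equation}
\item The tree $\GW_t$ is finite and has law $x_t/n_t$. For $t>0$, $\sum_\tau a_o(\tau)x_t(\tau)=\bar A(t)$.
\item If $t>0$ and $b>\beta(t)$, then $\sum_\tau w(\tau)b^{|\tau|-1}e^{-ta(\tau)}>1$.
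\item If $\mu(0)+\mu(2)<1$, then $x_t$ converges in $\ell^1$ to a measure $x_\infty$ carried by the trees without free arms. For such a tree, $x_t(\tau)$ is nondecreasing in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The derivative in $q$ of the ratio in \eqref{eq:beta} has the sign of $G'(q)-(q-e^{-t})G''(q)$. If $G'''\equiv0$, this equals $\mu(1)+2\mu(2)e^{-t}>0$, so $Q\equiv1$, and indeed $\Tgel=\infty$. Otherwise the sign is that of $e^{-t}-h(q)$, where
\[
h(q)=q-G'(q)/G''(q),\qquad h'=G'G'''/(G'')^2>0\quad\text{on }(0,1).
\]
We have $h(q)<q$. If $m_2<\infty$, then $h(1^-)=1-m_1/m_2$. If $m_2=\infty$, then $h(1^-)=1$, because $G'(q)\le L+G''(q)/L$ for every integer $L\geq1$. Hence $Q(t)=1$ for $t\le\Tgel$ and $Q(t)=h^{-1}(e^{-t})$ afterwards, which gives the claims on $Q$.

On either side of $\Tgel$, differentiating $\beta=(Q-e^{-t})/G'(Q)$ gives $\beta'=e^{-t}/G'(Q)$. Also $\beta(t)\le(1-e^{-t})/G'(e^{-t})\to0$ as $t\to0$. This proves \eqref{eq:betaint}.

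2. The mean offspring $\beta G''(Q)$ is at most $1$, and a vertex has no child with positive probability. So $\GW_t$ is finite. In the probability of $\tau$, the powers of $Q$ cancel because the degrees of $\tau$ add up to $2(|\tau|-1)+a(\tau)$, and what remains is $x_t(\tau)/n_t$. The root has on average $(QG'(Q)/G(Q))(e^{-t}/Q)=\bar A(t)/n_t$ free arms.

3. Give weight $e^{-t}$ to a free arm, $b$ to a bond and $\mu(r)$ to a vertex of degree $r$. Let $q\in[e^{-t},\infty]$ be the total weight of the finite branches that can hang from a given arm, the empty branch included. Then $q=e^{-t}+bG'(q)$, and the sum in the statement is $G(q)$, where the power series are allowed to diverge. If $q\le1$, then $b=(q-e^{-t})/G'(q)\le\beta(t)$. So $q>1$ and $G(q)>1$.

4. Monotonicity follows from \eqref{eq:betaint}. It suffices to show that the limits of $x_t(\tau)$, over the trees with $a(\tau)=0$, add up to $n_\infty$.

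Suppose that $\mu(1)>0$. Then either $Q\equiv1$ or $h(0^+)<0$, so $Q(\infty)>0$. The definition of $\GW_t$ and the argument of Point 2 then apply at $t=\infty$.

Suppose that $\mu(1)=0$. Then $\mu$ charges some $r\ge3$, so $h>0$ on $(0,1)$ and $Q(\infty)=0$. Thus $n_\infty=\mu(0)$, which is the weight of the single vertex of degree $0$.
\end{proof}

\subsection{Positive concentration and rates}

From now on a horizon $T<\infty$ is fixed, and $N$ is large. Let $e_j$ be the $j$-th bond, created at time $T_j$. Put $T_0=0$ and $\Delta_j=T_{j+1}-T_j$. Let $\cF_j$ be the history up to time $T_j$, including the falls at that time.

At time $T_j$, no free arm in solution has rung. So, given $\cF_j$ and if $A=A_{T_j}\ge2$, the bond $e_{j+1}$ is uniform among the $\binom A2$ pairs of free arms in solution. It is independent of $\Delta_j$, which is a sum of two independent exponential variables of parameters $A$ and $A-1$. Hence
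\begin{equation}\label{eq:Delta}
\E[\Delta_j\mid\cF_j]=\frac{A-1/2}{\binom A2}\le\frac3A,\qquad\operatorname{Var}(\Delta_j\mid\cF_j)\le\E[\Delta_j\mid\cF_j]^2 .
\end{equation}

Choose $r_0\ge1$ with $\mu(r_0)>0$, and let $c=\frac12\mu(r_0)e^{-r_0T}$. Let $J$ be the first $j$ such that either $T_j>T$, or the solution at time $T_j$ has fewer than $cN$ particles of degree $r_0$ without any bond. Put $\sigma=T_J$. For $t<\sigma$ and every cluster $C$ in solution,
\begin{equation}\label{eq:reservoir}
A_t\ge A_t-a(C)\ge cN/2 .
\end{equation}
The integers $A_{T_j}$ are distinct, so \eqref{eq:Delta} gives
\begin{equation}\label{eq:gaps}
\E\sum_{j<J}\Delta_j^2=O(1/N).
\end{equation}
In particular $\max_{j<J}\Delta_j=\oP(1)$ and $\E\sigma\le T+1$.

By the law of large numbers, $(2c+\oP(1))N$ particles of degree $r_0$ have no clock ringing by time $T$. Under (F1), only $\oP(N)$ of them fall by that time. So (F1) implies
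\begin{equation}\label{eq:sigma}
\P(\sigma>T)\to1 .
\end{equation}

The next lemma says that each pair of free arms in solution is bound at rate $1/(A_t-1/2)$.

\begin{lemma}\label{lem:rate}
For each $j$ and each pair $e$ of free arms in solution at time $T_j$, let $\xi_j(e)$ be $\cF_j$-measurable. Define
\[
\Sigma_t=\sum_{j<J,\ T_{j+1}\le t}\xi_j(e_{j+1}),\qquad r_t=\frac1{A_t-1/2}\sum_e\xi_j(e)\quad(T_j\le t<T_{j+1}),
\]
and call $r_t$ the \textup{rate} of $\Sigma$.
\begin{enumerate}
\item If $\xi\ge0$, then $\E\Sigma_\sigma=\E\int_0^\sigma r_t\dd t$.
\item Suppose that, for a constant $C$, we have $|\xi_j|\le C$, $|r_t|\le CN$ for $t<\sigma$, and $\sum_{j<J}|\xi_j(e_{j+1})|\le CN$. Then $\sup_{t\le\sigma}|\Sigma_t-\int_0^tr_s\dd s|=\oP(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Delta}, given $\cF_j$, the variable $\xi_j(e_{j+1})-r_{T_j}\Delta_j$ is centred and has variance at most $\E[\xi_j(e_{j+1})^2\mid\cF_j]$. This gives Point 1. With Doob's inequality, it also bounds the difference in Point 2 by $O(\sqrt N)$ in $L^2$ at the times $T_j$. Between these times, the difference moves by at most $CN\max_{j<J}\Delta_j$.
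\end{proof}

\subsection{Light and heavy clusters}

For an integer $L\ge1$, let $\cT_L\subset\cT$ be the finite set of trees with at most $L$ vertices, all of degree at most $L$. A cluster is \textbf{light} if it is such a tree, and \textbf{heavy} otherwise. A heavy cluster remains heavy when it grows. A \textbf{birth} is a bond that creates a heavy cluster without touching a cluster that was already heavy. Put $\varepsilon_L=1/L+\mu((L,\infty))$, which tends to $0$ as $L\to\infty$.

\begin{lemma}\label{lem:births}
Up to time $\sigma$, the expected number
\begin{enumerate}
\item of bonds created inside a light cluster is at most $L^2(T+1)$;
\item of births is at most $N/L+L^2(T+1)$;
\item of bonds joining two distinct heavy clusters is at most $(\varepsilon_L+o(1))N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A light cluster has at most $L^2$ free arms. So the bonds of Point 1 occur at rate at most $L^2A_t/(2A_t-1)\le L^2$, and Lemma \ref{lem:rate} applies.

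Any other birth produces a cluster of more than $L$ particles, none of which was in a heavy cluster before. There are at most $N/L$ such births.

Finally, the number of heavy clusters, gel included, starts at $N\mu\N((L,\infty))$. It increases by one at each birth, and decreases by one at each bond of Point 3.
\end{proof}

\section{Smoluchowski's equation for patterns}\label{sec:patterns}

A \textbf{pattern} $\theta$ consists of a tree $\tau\in\cT$, a set $U$ of free arms of $\tau$, and a deadline $u_f\in[0,\infty]$ for each bond $f$ of $\tau$. It \textbf{occurs} at particle $i$ at time $t$ if there is an injection of the vertices of $\tau$ into the particles, sending the root to $i$ and preserving degrees, such that
\begin{itemize}
\item each bond $f$ of $\tau$ is sent to a bond with the same arm numbers, created by time $t\wedge u_f$;
\item the arms of $U$ are sent to arms that are free at time $t$.
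\end{itemize}
Since arms are numbered, an occurrence is determined by the image of any one vertex. Each particle therefore lies in at most $|\tau|$ occurrences.

Let $Z_t(\theta)$ be the fraction of the $N$ particles at which $\theta$ occurs. Let $S_t(\theta)$ be the fraction at which it occurs and which are in solution.

Cutting a bond $f$ splits $\theta$ into two patterns: $\theta_f$, which contains the root, and $\theta^f$, which we root at its endpoint of $f$. In each of them, the arm released by the cut is added to the arms required to be free.

\begin{lemma}\label{lem:drift}
Assume \eqref{eq:sigma}. For every pattern, uniformly in $t\le T$,
\begin{equation}\label{eq:drift}
Z_t(\theta)=Z_0(\theta)+\sum_f\int_0^{t\wedge u_f}e^{2s}S_s(\theta_f)S_s(\theta^f)\dd b_s-|U|\int_0^tS_s(\theta)\dd s+\oP(1).
\end{equation}
\end{lemma}

\begin{proof}
Falls do not affect $Z(\theta)$, and a new bond changes $NZ(\theta)$ by at most $4|\tau|$. The times at which $\theta$ occurs at a given particle form an interval, so $NZ(\theta)$ has total variation at most $2N$.

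Let $\xi_j(e)$ be the change of $NZ(\theta)$ that the bond $e$ would cause, with the deadline for $e$ tested at time $T_j$. Then $\xi_j(e_{j+1})$ is the true change, except at the boundedly many steps for which $[T_j,T_{j+1}]$ contains a deadline.

A new occurrence is specified by a bond $f$ with $T_j\le u_f$, together with disjoint occurrences of $\theta_f$ and $\theta^f$ in solution. These data determine the pair $e$. For a given $f$, there are $N^2S(\theta_f)S(\theta^f)-O(N)$ choices. An existing occurrence in solution is destroyed by $|U|(A_t-1)-\binom{|U|}2$ pairs. By \eqref{eq:reservoir}, the rate for $T_j\le t<T_{j+1}\leq\sigma$ is thus
\[
r_t=N\Big(\frac N{A_t}\sum_f\un_{\{T_j\le u_f\}}S_t(\theta_f)S_t(\theta^f)-|U|S_t(\theta)\Big)+O(1).
\]
We conclude by Lemma \ref{lem:rate} and \eqref{eq:gaps}, since $(N/A_s)\dd s=e^{2s}\dd b_s$.
\end{proof}

Call $\theta$ \textbf{closed} if $U$ contains all the free arms of $\tau$. An occurrence is then a whole cluster. If moreover all deadlines are infinite, then $S_t(\theta)=X_t(\tau)$.

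\begin{lemma}\label{lem:closed}
Assume \textup{(F1)}. For every closed pattern, uniformly in $t\le T$,
\[
S_t(\theta)=w(\tau)\,e^{-ta(\tau)}\prod_fb_{t\wedge u_f}+\oP(1).
\]
Moreover, $\sup_{t\le T}(b_t-\beta(t))_+=\oP(1)$.
\end{lemma}

\begin{proof}
By (F1), $Z_t(\theta)=S_t(\theta)+\oP(1)$ uniformly. The patterns $\theta_f$ and $\theta^f$ are closed and smaller than $\theta$. Their weights multiply to $w(\tau)$, and together they have $a(\tau)+2$ free arms. It follows that the claimed expressions solve \eqref{eq:drift} exactly, with $Z=S$ and the limiting initial values. By \eqref{eq:reservoir}, $b$ is $(2/c)$-Lipschitz on $[0,\sigma]$. The first claim follows by induction on $|\tau|$ and Gr\"onwall's lemma.

Now fix $t>0$ and $b>\beta(t)$. By Lemma \ref{lem:Q}, there is an $L$ such that $\sum_{\tau\in\cT_L}w(\tau)b^{|\tau|-1}e^{-ta(\tau)}>1$. Since $\sum_\tau X_t(\tau)\le1$, the first claim shows that $\P(b_t>b)\to0$. Uniformity follows because $b_t$ is nondecreasing in $t$ and $\beta$ is continuous.
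\end{proof}

\section{Free arms in large clusters}\label{sec:large}

In this section we assume (F1) and (F2). By (F2), we can choose positive integers $\ell=\ell(N)=o(N)$ such that
\begin{equation}\label{eq:bad}
\mathrm{Leb}\{t\le T:\Lambda_t\ge\ell\}=\oP(1).
\end{equation}
For the threshold rule, one may take $\ell=\alpha(N)$.

\subsection{Coming down from infinity}

\begin{lemma}\label{lem:down}
For $0<t_0\le T$ and $K>0$, we have $\limsup_N\P(A_{t_0}>2KN)\le4/(Kt_0)$.
\end{lemma}

\begin{proof}
Let $a^*_t$ be the largest number of free arms of a cluster in solution. Bonds between distinct clusters occur at rate
\[
\frac1{2A_t-1}\sum_Ca(C)(A_t-a(C))\ge\frac12(A_t-a_t^*),
\]
and there are at most $N$ of them. Define
\[
\rho=\sigma\wedge\inf\{t:A_t-a^*_t\le KN\},\qquad\rho'=\sigma\wedge\inf\{t:A_t\le2KN\},
\]
so that $\rho\le\rho'$. Lemma \ref{lem:rate} gives $\E\rho\le2/K$.

If $\rho<\rho'$, pick a particle in a cluster that achieves $a^*_\rho$, and let $C_t$ be its cluster at time $t$. The number of free arms in solution outside $C_t$ cannot increase, so it stays at most $KN$. Hence, for $\rho\le t<\rho'$, the cluster $C_t$ is in solution and $a(C_t)\ge A_t/2$. By \eqref{eq:reservoir}, it then merges with other clusters at rate at least $cN/4$. It can do so at most $\ell$ times while its size is less than $\ell$. By Lemma \ref{lem:rate},
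\[
\E\,\mathrm{Leb}\{t\in[\rho,\rho'):\Lambda_t<\ell\}\le\frac{4\ell}{cN}\to0 .
\]
Together with \eqref{eq:bad} and \eqref{eq:sigma}, this shows that
\[
\P(A_{t_0}>2KN)\le\P(\rho>t_0/2)+o(1)\le4/(Kt_0)+o(1).\qedhere
\]
\end{proof}

\subsection{Heavy clusters}

Let $Y_t$ be the number of free arms in heavy clusters in solution. It depends on $L$.

\begin{lemma}\label{lem:Y}
For $0<t_0<T$ and $\eta>0$,
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\P\Big(\int_{t_0}^TY_t\dd t>\eta N\Big)=0 .
\]
\end{lemma}

\begin{proof}
Fix $K$, and let $I=\{t<\sigma:A_t\le2KN,\ \Lambda_t<\ell\}$. Distinct heavy clusters merge at rate $(Y_t^2-\sum_{C\text{ heavy}}a(C)^2)/(2A_t-1)$. By Lemmas \ref{lem:rate} and \ref{lem:births},
\begin{equation}\label{eq:offdiag}
\E\int_I\Big(Y_t^2-\sum_{C\text{ heavy}}a(C)^2\Big)\dd t\le4K(\varepsilon_L+o(1))N^2 .
\end{equation}

To bound the diagonal term, consider
\[
\Psi_t=\sum_{C\text{ in solution}}a(C)\,(\ell-|C|)_+ .
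\]
This process is nonincreasing, and it is at most $2KN\ell$ once $A_t\le2KN$. When two clusters $C\ne C'$ of size less than $\ell$ merge, it drops by at least $a(C)+a(C')$. On $I$, by \eqref{eq:reservoir}, the sum of these guaranteed drops has rate
\[
\sum_C\frac{a(C)^2(A_t-a(C))}{A_t-1/2}\ge\frac c{4K}\sum_Ca(C)^2 .
\]
Hence $\E\int_I\sum_Ca(C)^2\dd t\le8K^2N\ell/c=o(N^2)$. With \eqref{eq:offdiag}, we get
\[
\limsup_N\E\int_I(Y_t/N)^2\dd t\le4K\varepsilon_L .
\]

On the event $\{A_{t_0}\le2KN,\ \sigma>T\}$, the Cauchy--Schwarz inequality and \eqref{eq:bad} give
\[
\frac1N\int_{t_0}^TY_t\dd t\le\Big(T\int_I(Y_t/N)^2\dd t\Big)^{1/2}+\oP(1).
\]
By Lemma \ref{lem:down} and Markov's inequality, the upper limit in the statement is at most $4/(Kt_0)+16KT\varepsilon_L/\eta^2$. Let $L\to\infty$, and then $K\to\infty$.
\end{proof}

\section{Limit}\label{sec:limit}

\subsection{Small trees}

\begin{prop}\label{prop:b}
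Assume \textup{(F1)} and \textup{(F2)}. Uniformly in $t\le T$, we have $b_t=\beta(t)+\oP(1)$ and, for each $\tau\in\cT$, $X_t(\tau)=x_t(\tau)+\oP(1)$. Moreover, for each $t\in(0,T]$ and $\eta>0$,
\begin{equation}\label{eq:Yfixed}
\lim_{L\to\infty}\limsup_{N\to\infty}\P(Y_t>\eta N)=0 .
\end{equation}
\end{prop}

\begin{proof}
Counting free arms particle by particle,
\begin{equation}\label{eq:split}
\frac{A_t}N=\sum_{\tau\in\cT_L}a_o(\tau)X_t(\tau)+\frac{Y_t}N .
\end{equation}
By Lemma \ref{lem:closed}, $X_t(\tau)\le x_t(\tau)+\oP(1)$ uniformly. So, by Lemma \ref{lem:Q}, the sum is at most $\bar A(t)+\oP(1)$ for every $L$. Lemma \ref{lem:Y} then shows that, for every $t_0\in(0,T)$,
\begin{equation}\label{eq:Aupper}
\int_{t_0}^T\Big(\frac{A_t}N-\bar A(t)\Big)_+\dd t=\oP(1).
\end{equation}
On $(0,T]$ we have $\bar A\ge\underline a:=e^{-T}G'(e^{-T})>0$, and thus
\[
\frac N{A_t}\ge\frac1{\bar A(t)}-\frac1{\underline a^2}\Big(\frac{A_t}N-\bar A(t)\Big)_+ .
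\]
Comparing \eqref{eq:b} with \eqref{eq:betaint}, we obtain $b_t\ge\beta(t)-\beta(t_0)-\oP(1)$ uniformly in $t\le T$. As $t_0$ is arbitrary, this and Lemma \ref{lem:closed} prove the first two claims.

Finally, $A_t$ is nonincreasing and $\bar A$ is continuous on $(0,\infty)$. So \eqref{eq:Aupper} gives $A_t/N\le\bar A(t)+\oP(1)$ for each fixed $t>0$. By \eqref{eq:split},
\[
Y_t/N\le\sum_{\tau\notin\cT_L}a_o(\tau)x_t(\tau)+\oP(1),
\]
and this is the tail of a convergent series.
\end{proof}

\subsection{Mass in solution}

Let $H_t$ be the number of particles in heavy clusters in solution. To bound it, we show that particles bring a proportional number of free arms with them when they join a heavy cluster, and that few of these arms are used afterwards.

\begin{prop}\label{prop:mass}
Assume \textup{(F1)} and \textup{(F2)}. For each $t\in(0,T]$ and $\eta>0$,
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\P(H_t>\eta N)=0 .
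\]
\end{prop}

\begin{proof}
Let $\kappa=2e^T$, and define the deficit of a cluster by $D(C)=(|C|-\kappa\,a(C))_+$. Let $\Xi_s$ be the total deficit of the heavy clusters in solution at time $s$. Then
\begin{equation}\label{eq:HXi}
H_t\le\Xi_t+\kappa Y_t .
\end{equation}
Fix $t_0\in(0,t)$ and an integer $M$. Call a cluster \textbf{poor} if $|C|>M$ and $a(C)<|C|/\kappa$. A cluster that is not poor has deficit at most $M$.

The deficit of the cluster produced by a new bond exceeds the total deficit of the one or two clusters it touches by at most $2\kappa$. Bonds producing a light cluster do not change $\Xi$, and falls can only decrease it. Therefore
\begin{equation}\label{eq:Xi}
\Xi_t\le\Xi_{t_0}+(2\kappa+2M)\,\mathcal E+V .
\end{equation}
Here $\mathcal E$ is the number of bonds in $(t_0,t]$ that produce a heavy cluster. The term $V$ is the sum, over all bonds in $(0,t]$, of the sizes of the poor light clusters that they touch. We bound the three terms in turn.

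\emph{The initial term.} An isolated particle of degree at most $L$ is light. So Proposition \ref{prop:b} gives
\[
\Xi_{t_0}/N\le1-\sum_{r\le L}\mu(r)e^{-rt_0}+\oP(1).
\]

\emph{The term $\mathcal E$.} Each bond counted in $\mathcal E$ is a birth or touches a heavy cluster. By the proof of Lemma \ref{lem:births}, there are at most $N/L+\oP(N)$ births. Bonds of the second kind occur at rate at most $Y_s$. Once $A_s\le2KN$, this rate is at most $2KN$ and at most $KN$ further bonds are created, so Point 2 of Lemma \ref{lem:rate} applies. Letting $K\to\infty$ and using Lemma \ref{lem:down},
\[
\mathcal E\le N/L+\int_{t_0}^TY_s\dd s+\oP(N).
\]

\emph{The term $V$.} Its jumps are at most $2L$. It is at most $LN$, since the cluster of a given particle is touched at most $L$ times while it is light. Its rate is at most
\[
\sum_{C\text{ poor, light}}|C|\,a(C)=N\sum_{\tau\in\cT_L\text{ poor}}a(\tau)X_s(\tau)\le L^2N.
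\]
By Lemma \ref{lem:rate} and Proposition \ref{prop:b},
\[
V/N\le T\sup_{s\le T}\sum_{\tau\text{ poor}}|\tau|\,x_s(\tau)+\oP(1).
\]
Now reveal $\GW_s$ one arm at a time. Each arm examined is free with probability $e^{-s}/Q(s)\ge e^{-T}$, independently of the past. A tree with $m$ vertices requires at least $m-1$ examinations. If it is poor, fewer than $me^{-T}/2$ of the first $m-1$ find a free arm. So the supremum above is at most
\[
\delta_M=\sum_{m>M}m\;\P\big(\mathrm{Bin}(m-1,e^{-T})<me^{-T}/2\big).
\]
These probabilities decay exponentially in $m$, so $\delta_M\to0$ as $M\to\infty$.

Choose $M$ large and $t_0$ small, so that $T\delta_M+1-G(e^{-t_0})<\eta/2$. Insert the three bounds into \eqref{eq:Xi} and \eqref{eq:HXi}, and let $L\to\infty$ using Lemma \ref{lem:Y} and \eqref{eq:Yfixed}.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:rule}}

\begin{proof}[Proof of Theorem \ref{th:rule}]
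\emph{Sufficiency.} We have $n_t\N=\sum_{\tau\in\cT_L}X_t(\tau)+H_t/N$. Propositions \ref{prop:b} and \ref{prop:mass} give $n_t\N\to n_t$ in probability for each $t>0$, and (F1) gives it for $t=0$. The convergence is uniform on $[0,T]$, since $n\N$ is monotone and $n$ is continuous. Hence, uniformly in $t\le T$,
\[
\|X_t-x_t\|=n_t\N+n_t-2\sum_{\tau}X_t(\tau)\wedge x_t(\tau)\le2\Big(n_t-\sum_{\tau\in\cT_L}x_t(\tau)\Big)+\oP(1).
\]
By Dini's theorem, the last bracket tends to $0$ uniformly on $[0,T]$ as $L\to\infty$. This proves \eqref{eq:conv}.

\emph{Infinite horizon.} Assume (F1$_\infty$), (F2) and $\mu(0)+\mu(2)<1$. A cluster without free arms can only change by falling. So if $a(\tau)=0$, then $\inf_{t\ge T}X_t(\tau)\ge x_T(\tau)-\oP(1)$. Also $x_T(\tau)\le x_\infty(\tau)$, and $n_t\N\le n_T\N$ for $t\ge T$. Therefore
\[
\sup_{T\le t\le\infty}\|X_t-x_\infty\|\le n_T+n_\infty-2\sum_{\tau\in\cT_L,\ a(\tau)=0}x_T(\tau)+\oP(1).
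\]
By Lemma \ref{lem:Q}, the deterministic part is small for $L$ and $T$ large, and so is $\sup_{t\ge T}\|x_t-x_\infty\|$.

\emph{Necessity.} Assume \eqref{eq:conv}. For every $L$,
\[
\sup_{t\le T}\frac{\Lambda_t}N\le\frac LN+\sup_{t\le T}\frac{H_t}N\le\sup_{t\le T}\Big(n_t-\sum_{\tau\in\cT_L}x_t(\tau)\Big)+\oP(1),
\]
and (F2) follows.

Applied to the single vertex of degree $r_0$, \eqref{eq:conv} gives \eqref{eq:sigma}, so Lemma \ref{lem:drift} is available. By \eqref{eq:split}, $N/A_s\le1/\bar A(s)+\oP(1)$ for each $s>0$, and $N/A_s\le2/c$ for $s<\sigma$. Let $\theta$ be the closed pattern on $\tau$ with infinite deadlines. The measures $x_t$ satisfy \eqref{eq:drift} exactly, with $Z=S=x$ and with $\mathrm d\beta(s)=e^{-2s}\bar A(s)^{-1}\dd s$ in place of $\mathrm db_s$. Comparing the two equations gives
\[
Z_T(\theta)\le x_T(\tau)+\oP(1)=S_T(\theta)+\oP(1).
\]
Thus, for every $L$, only $\oP(N)$ light clusters fall by time $T$.

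A heavy cluster of size $m\le L$ contains a particle of degree greater than $L$, or a bond that was created inside a light cluster. By Lemma \ref{lem:births}, at most $(\varepsilon_L+\oP(1))N$ such clusters fall by time $T$. Letting $L\to\infty$ gives (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $1\ll\alpha(N)\ll N$, the threshold rule satisfies (F1$_\infty$) and (F2), and Theorem \ref{th:rule} applies.

Conversely, let $\Tgel<\infty$. Then $\mu$ charges some $r\ge3$, so for $t>0$ the measure $x_t$ charges arbitrarily large trees. Hence \eqref{eq:conv} fails if $\alpha(N)$ is bounded along a subsequence. If $\alpha(N)\ge\delta N$ along a subsequence, then $n\N$ takes no value in $(1-\delta,1)$ along it. But $n$ is continuous and not constant, so \eqref{eq:conv} fails again for large $T$.
\end{proof}

\section{The gel}\label{sec:gel}

\begin{proof}[Proof of Theorem \ref{th:gel}]
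Take a pattern $\theta$, not necessarily closed, and set
\[
k=a(\tau)-|U|,\qquad\Pi(t)=\prod_f\beta(t\wedge u_f),\qquad y_t(\theta)=w(\tau)\,\Pi(t)\,e^{-t|U|}Q(t)^k .
\]

\emph{1. Patterns in solution.} Ignoring deadlines, the branching mechanism shows that $\theta$ occurs at the root of $\GW_t$ with probability $w(\tau)\beta(t)^{|\tau|-1}e^{-t|U|}Q(t)^k/n_t$.

Split $S_t(\theta)$ according to the whole cluster of the root. Each light cluster corresponds to a closed pattern, to which Lemma \ref{lem:closed} and Proposition \ref{prop:b} apply. The deadlines multiply its limiting density by $\Pi(t)/\beta(t)^{|\tau|-1}$. By \eqref{eq:conv}, heavy clusters contribute uniformly little when $L$ is large. Hence $S_t(\theta)=y_t(\theta)+\oP(1)$, uniformly in $t\le T$.

\emph{2. Patterns in the gel.} We have
\[
e^{2s}y_s(\theta_f)y_s(\theta^f)=w(\tau)e^{-s|U|}Q(s)^k\prod_{g\ne f}\beta(s\wedge u_g),
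\]
and the nondecreasing function $b$ converges uniformly to $\beta$. So Lemma \ref{lem:drift} gives
\[
Z_t(\theta)=y_0(\theta)+\int_0^tw(\tau)e^{-s|U|}Q(s)^k\dd\Pi(s)-|U|\int_0^ty_s(\theta)\dd s+\oP(1).
\]
Subtracting $y_t(\theta)$ and using the product rule,
\begin{equation}\label{eq:gelpattern}
Z_t(\theta)-S_t(\theta)=-\int_0^tw(\tau)\,\Pi(s)\,e^{-s|U|}\,kQ(s)^{k-1}\dd Q(s)+\oP(1).
\end{equation}
The left side is the fraction of particles $i$ such that $\zeta_i\le t$ and $\theta$ occurs at the root of $\cC_i$.

\emph{3. Kesten's tree.} Let $s>\Tgel$. When $\theta$ occurs at the root of $\K_s$, the spine leaves the image of $\tau$ through one of the $k$ free arms of $\tau$ outside $U$. Fix this arm, and recall that $1/G''(Q)=\beta$ at time $s$. Then the root contributes a factor $\mu(r)Q^{r-1}/G'(Q)$ to the probability. Every other vertex of $\tau$, on the spine or not, contributes $\beta\mu(r)Q^{r-2}$. Every arm of $U$ contributes $e^{-s}/Q$. Taking the marks into account,
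\[
\P(\theta\text{ occurs at the root of }\cC\mid\zeta=s)=\frac{k\,w(\tau)\,\Pi(s)\,e^{-s|U|}Q(s)^{k-1}}{G'(Q(s))}.
\]
On finite times, the law of $\zeta$ is $-G'(Q)\dd Q$. So the limit in \eqref{eq:gelpattern} is the probability that $\zeta\le t$ and that $\theta$ occurs at the root of $\cC$.

\emph{4. Local convergence.} Let $\tau$ have height at most $R$, and let $U$ be the set of its free arms carried by vertices of depth less than $R$. Then $\theta$ occurs if and only if the $R$-ball is $\tau$ and its marks meet the deadlines. We have therefore shown, for each such $\tau$, that the joint distribution function of the falling time and the marks converges. No mass is lost, since the $R$-ball of $\cC$ is a finite tree and $1-n\N_T\to\P(\zeta\le T)$. This proves the theorem for $T<\infty$.

For $T=\infty$, apply Step 1 at a large time $t$ to the trees without free arms. By (F1$_\infty$), all but $\oP(N)$ of the corresponding clusters never fall. Their densities $w(\tau)\Pi(t)$ increase, as $t\to\infty$, to the probability that $\zeta=\infty$, that $\cC=\tau$, and that the marks meet the deadlines. Together with the part $\{\zeta\le t\}$ already treated, this accounts for a mass that tends to $1$, by Lemma \ref{lem:Q}.
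\end{proof}

\section{The complete graph}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{th:pwit}]
\emph{1. Reduction to Poisson degrees.} Let every edge ring repeatedly at rate $1/N$, and add a loop at each vertex, ringing at rate $1/(2N)$. This changes neither the vertex sets of the clusters nor the falling times. When $k$ vertices are in solution, bonds now appear at rate $k^2/(2N)$, between two independent uniform vertices in solution.

Consider on the other hand the model with arms, with i.i.d.\ Poisson degrees of mean $\gamma>1$. In the time scale $u=\gamma(1-e^{-t})\in[0,\gamma)$, the rings on the particles form independent Poisson processes of rate one. So, after averaging over the degrees, each bond again joins two independent uniform particles in solution. The waiting time has mean $2/k$.

In case (a), we use the threshold rule. In case (b), we draw all the strikes that occur between two consecutive bonds right after the first one. That is, with $k$ particles in solution, we stop with probability $k/(k+2N\lambda)$; otherwise we remove the cluster of a uniform particle in solution, and repeat. We do the same at time $0$. This is a freezing rule. In both cases, the two models can be coupled so as to go through the same sequence of states for $u<\gamma$.

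\emph{2. The lightning rule satisfies \textup{(F1)} and \textup{(F2)}.} W.h.p.\ there are at most $\gamma N$ bonds. As long as $k\ge e^{-\gamma}N/2$, each of them is followed by $O(\lambda)$ strikes on average, which makes $\oP(N)$ strikes in total. There are $(e^{-\gamma}+\oP(1))N$ particles of degree $0$, and a strike removes at most one of them. So w.h.p.\ $k\ge e^{-\gamma}N/2$ throughout, and (F1) holds.

A cluster of size at least $\delta N$ is struck before the next bond with probability at least $\delta\lambda$, and this can happen at most $1/\delta$ times. The expected number of steps at which such a cluster is present is thus at most $1/(\delta^2\lambda)=o(N)$. By \eqref{eq:gaps} and the Cauchy--Schwarz inequality, these steps last a total time $\oP(1)$. This gives (F2).

Theorems \ref{th:rule} and \ref{th:gel} therefore apply in both cases, by conditioning on the degrees and passing to subsequences.

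\emph{3. Time change.} Here $G(q)=e^{\gamma(q-1)}$. Hence $Q=1\wedge(e^{-t}+1/\gamma)$, and the limiting mass is $n(u)=e^{-(u-1)_+}$. Once free arms are forgotten, $\GW_t$ is $\mathrm{PGW}(u\wedge1)$, and $\K_t$ is the tree underlying $\cC^*$.

On the complete graph, given the sequence of states, a waiting time that ends with a bond has mean $(1+o(1))2N/k^2$ and variance $O(N^{-2})$. The $\oP(N)$ waiting times that end with a strike have mean $O(1/N)$, and are negligible. There are $O(N)$ steps, so Doob's inequality shows that the step made at time $u$ takes place on the complete graph at time $s(u)+\oP(1)$, where
\[
s(u)=\int_0^u\frac{\mathrm dv}{n(v)}=\begin{cases}u&\text{if }u\le1,\\e^{u-1}&\text{if }u\ge1.\end{cases}
\]
This holds uniformly on compact subsets of $[0,\gamma)$. In terms of $s=s(u)$, we find $n=1\wedge s^{-1}$ and $\beta=s/\gamma^2$. In particular the marks become uniform.

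Since $\gamma$ is arbitrary and $n\to0$ as $s\to\infty$, the empirical measure of the pairs $(\zeta_i,\cC_i)$ on the complete graph converges in probability to the law of $(\zeta^*,\cC^*)$. The limit is a tree, so the added loops and repeated edges can be deleted.

\emph{4. Blocked edges.} Condition on the open edges, their times, and all the $\zeta_i$. By lack of memory, the variables $W_{ij}-\zeta_i\wedge\zeta_j$ for the remaining edges are independent and exponential with mean $N$.

Fix $R$ and $s$, and explore the ball of a uniform vertex, revealing the blocked edges of one vertex at a time. Consider the blocked edges with mark at most $s$ from the current vertex $i$ to the vertices $j$ not yet treated. By Step 3, the points $(W_{ij},\zeta_j,\cC_j)$ converge to a Poisson process with intensity \eqref{eq:blocked}, with $z=\zeta_i$. The limiting empirical measure is deterministic, so these processes are asymptotically independent of what has been revealed before. The ball in $\{e:W_e\le s\}$ has tight size and is w.h.p.\ a tree. Hence finitely many steps suffice, and the pieces revealed do not overlap in the ball. This proves convergence to $\cP$. Keeping only the marks $W_e$, uniqueness of the local limit shows that $\cP$ is the PWIT.

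\emph{5. The freezing rule in $\cP$.} Consider a copy of $\cC^*$ with label $z$. It is infinite, and its marks are less than $z$. The trees attached to its ray are finite, and the marks along the ray have upper limit $z$. So for every $s<z$, the edges of this copy with marks less than $s$ form only finite clusters. Thus $z$ is the time at which the cluster of each of its vertices becomes infinite. An open edge has a mark smaller than the label of its endpoints. By \eqref{eq:blocked}, a blocked edge has a mark larger than the label of at least one endpoint. This is the stated property.
\end{proof}

\section{Conclusion}

\subsection{Limiting concentrations}

Assume that $\mu(1)>0$ and $1\ll\alpha(N)\ll N$. By Theorem \ref{th:main} at $t=\infty$, the number of clusters of size $m\ge2$ in solution in the final state, divided by $N$, converges in probability to
\[
\frac1m\sum_{|\tau|=m}x_\infty(\tau)=\frac{\beta(\infty)^{m-1}}{m(m-1)}\,[z^{m-2}]\,G'(z)^m .
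\]
The equality is Lagrange inversion: $\sum_\tau x_\infty(\tau)y^{|\tau|}=yG(q)$, where $q=y\beta(\infty)G'(q)$.

If $m_1<\infty$, let $\nu$ be the law with generating function $G'/m_1$. The limit then reads
\[
\frac{m_1}{m(m-1)}\,(m_1\beta(\infty))^{m-1}\,\nu^{*m}(m-2),
\]
which is the formula of \cite{NZ}, where $m_1$ is normalized to $1$. Its interpretation by a critical tree was proposed in \cite{MN15}, through an exchange of the limits $N\to\infty$ and $t\to\infty$ that was left unjustified there. That exchange is now proved.

\subsection{A particular case with infinite mean}

Let $G(q)=1-(1-q)^\gamma$ with $0<\gamma<1$. Then $\mu(r)$ is of order $r^{-1-\gamma}$, and $\Tgel=0$. Solving \eqref{eq:Q} gives
\[
Q(t)=1-\frac{1-\gamma}{2-\gamma}(1-e^{-t}),\qquad n_t=1-\Big(\frac{1-\gamma}{2-\gamma}(1-e^{-t})\Big)^{\gamma}.
\]
For all $t>0$, the offspring distribution in $\GW_t$ away from the root has generating function $\big((1-\gamma)/(2-\gamma-z)\big)^{1-\gamma}$. It is a critical negative binomial law, which does not depend on $t$. So the system is critical from the very start, and the heavy tail of the degrees disappears from the solution immediately.

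\subsection{An open problem}

Our argument gives no rate of convergence. Unlike that of \cite{MN15}, it also says nothing about the time and size of an individual gelation event. For bounded degrees, the threshold rule and $T>\Tgel$, the supremum in \eqref{eq:conv} is at least of order $\alpha(N)^{-1/2}+\alpha(N)/N$. The first term comes from the tail of the size of a critical tree, and the second from the jumps of $n\N$. We do not know whether the mass $n\N$ converges at this rate.

\appendix
\section{Index of notation}

\begin{itemize}
\item $G$, $m_1$, $m_2$: generating function and factorial moments of $\mu$.
\item $X_t$, $n_t\N$, $A_t$, $\Lambda_t$: empirical measure of rooted clusters, mass, number of free arms and largest size in solution.
\item $x_t$, $n_t$, $\bar A(t)$: limits of $X_t$, $n_t\N$ and $A_t/N$.
\item $\beta$, $Q$: maximum and maximizer in \eqref{eq:beta}; $b_t$: see \eqref{eq:b}.
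\item $|\tau|$, $a(\tau)$, $a_o(\tau)$, $w(\tau)$: size, free arms, free arms of the root, and weight of a tree.
\item $\cT_L$: light trees; $Y_t$, $H_t$: free arms and particles in heavy clusters in solution.
\item $Z_t(\theta)$, $S_t(\theta)$: density of the pattern $\theta$, overall and in solution.
\item $T_j$, $\Delta_j$, $\sigma$: bond times, their increments, and the stopping time of Section \ref{sec:prelim}.
\end{itemize}

\end{document}
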